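\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\def\IZ{\mathbb{Z}}
\def\IC{\mathbb{C}}
\def\IR{\mathbb{R}}
\def\ICP{\mathbb{CP}}
\def\CA{\mathcal{A}}
\def\CD{\mathcal{D}}
\def\CF{\mathcal{F}}
\def\CN{\mathcal{N}}
\def\fI{\mathfrak{I}}
\def\Arf{\mathrm{Arf}}
\def\lk{\mathrm{lk}}

\title{Anomalies of 4d $Spin_G$ Theories from the Coulomb Branch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The $w_2w_3$ 't Hooft anomalies of a 4d gauge theory with $Spin_G(4)$ structure can be computed from half the number of fermion zero modes on $\ICP^2$. We extend this computation to theories without a Lagrangian. In a Coulomb phase, the anomalies are invariants of the quadratic form that encodes the spin-charge relation. For a wide class of $\CN=2$ superconformal theories we show that this gives a congruence between the $w_2w_3$ anomaly and the central charges. If all Coulomb branch dimensions have even numerators, the anomaly is $(k-n_h)/8$ mod 2, where $n_h=4(5c-4a)$ and $k$ is the central charge of any flavor $SU(2)$ used in the twist. The mixed anomaly of the one-form symmetry with $w_3$ then vanishes. A second formula determines the anomaly from a single monodromy. We apply these results to Argyres-Douglas, Minahan-Nemeschansky and class $\mathcal S$ theories, recover the anomalies of two-flavor adjoint QCD, and account for an apparent mismatch in its $\ICP^1$ sigma model phase.}

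\begin{document}
\maketitle

\section{Introduction}

't Hooft anomalies are among the few quantities that can be followed through a strongly coupled renormalization group flow. If $(-1)^F$ acts on the local operators of a 4d theory as a central element of a symmetry $G$, the theory can be placed on non-spin manifolds with a $Spin_G(4)$ structure. This allows additional, $\IZ_2$-valued anomalies, with 5d anomaly theory
\begin{equation}\label{intro}
\CA\supset \pi i\,\kappa_{T,T}\int w_2\cup w_3+\pi i\,\kappa_{\Gamma_g,T}\int w_2\cup\beta B~.
\end{equation}
Here $w_2,w_3$ are Stiefel-Whitney classes of the tangent bundle, $B$ is the background for a $\IZ_N$ one-form symmetry $\Gamma_g^{(1)}$, and $\beta$ is the Bockstein map. The first term is the anomaly of all-fermion electrodynamics \cite{Thorngren,KMS} and the new $SU(2)$ anomaly of \cite{WWW}. The second was found in $SU(2)$ adjoint QCD in \cite{CD}. Building on \cite{WWW}, Brennan and Intriligator \cite{BI} obtained both coefficients, for many gauge theories, from the formula
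\begin{equation}\label{BIformula}
\kappa=\tfrac12\,\fI \mod 2~,
\end{equation}
where $\fI$ counts fermion zero modes in a suitable flux background on $\ICP^2$.

This formula requires a description by weakly coupled fermions, as do more recent computations of global anomalies such as \cite{Yuan}. It therefore does not apply to the strongly coupled $\CN=2$ superconformal field theories (SCFTs), although these are placed on non-spin manifolds whenever they are topologically twisted \cite{MN,MSS}. The closest earlier result that we know of is in \cite{BCD}. There the $w_2w_3$ anomaly of $\CN=2$ $SU(2)$ QCD was derived from the quantum numbers of line operators, and was related to the order-three duality at the original Argyres-Douglas point.

The present paper extends \eqref{BIformula} to interacting $\CN=2$ SCFTs of any rank. We take $G=SU(2)_d$, the diagonal of $SU(2)_R$ and a possibly trivial flavor group $SU(2)_F$ with central charge $k$. Let $\Delta_1,\dots,\Delta_r$ be the Coulomb branch dimensions and let $n_h=4(5c-4a)$. Under assumptions on the Seiberg-Witten geometry that are listed in Section \ref{sec:assumptions}, our main result is
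\begin{equation}\label{main}
\boxed{\ \frac{k-n_h}{8}\ \in\ \kappa_{T,T}+2\IZ+\sum_{j=1}^r\IZ\,\Delta_j\ }
\end{equation}
We call the spectrum \emph{even} if every $\Delta_j$, written in lowest terms, has an even numerator. In that case \eqref{main} says that $(k-n_h)/8$ has an odd denominator, and that
\begin{equation}\label{maineven}
\kappa_{T,T}=\frac{k-n_h}{8}\mod 2~,\qquad \kappa_{\Gamma_g,T}=0~.
\end{equation}
The value of such a fraction mod 2 is the parity of its numerator. The second equation follows by applying \eqref{main} in different one-form backgrounds.

The quantity $(k-n_h)/4$ is the violation of $U(1)_r$ charge on $\ICP^2$, so \eqref{maineven} is \eqref{BIformula} with the number of zero modes replaced by a rational anomaly coefficient. For example, the original Argyres-Douglas theory has $k=0$ and $n_h/8=1/5$, so it is anomalous. The central charges do not suffice when the spectrum is not even. For those theories we give two other formulas, one using the charge lattice and one using a single monodromy.

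Our physical inputs are anomaly matching and Seiberg-Witten theory, and several further ingredients are borrowed. The lattice formula of Section \ref{sec:coulomb} is a duality-covariant, many-photon form of the fractionalization method of \cite{WWW,BCD}; see also \cite{ARS}. The monodromy formula rests on Levine's expression for the Arf invariant of a knot \cite{Levine}. The function used to derive \eqref{main} is a version of the blow-up factor of twisted gauge theory \cite{MW,MM,LNS}. Single-valuedness of the twisted measure has been checked in gauge theories \cite{MW,Manschot} and used to constrain rank-one central charges \cite{ALLM}, and blow-up equations were recently used to extract 5d anomalies \cite{HM}. To our knowledge, the relation \eqref{main} and the higher-rank SCFT anomalies below are new.

Section \ref{sec:coulomb} computes the anomalies of a general Coulomb phase, and Section \ref{sec:scft} derives \eqref{main} and \eqref{maineven}. Section \ref{sec:examples} contains examples, with $G=SU(2)_R$:
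\begin{itemize}
\item \textbf{Section \ref{sec:adj}:} With two adjoint Weyl fermions, $\kappa_{\Gamma_g,T}$ is given by the Weyl vector, for every gauge group. This adds the case $Spin(8j+4)$ to the list in \cite{BI}.
\item \textbf{Section \ref{sec:rankone}:} The rank-one Argyres-Douglas and Minahan-Nemeschansky theories all have $\kappa_{T,T}=1$.
\item \textbf{Section \ref{sec:AD}:} $(A_1,A_{2n})$ and $(A_1,D_{2n+1})$ have $\kappa_{T,T}=\frac12n(n+1)$. The latter also has a mixed anomaly with its $SO(3)$ flavor symmetry for odd $n$.
\item \textbf{Section \ref{sec:coprime}:} For coprime $p,p'$, the theory $(A_{p-1},A_{p'-1})$ is anomalous iff one of $p,p'$ is even and the other is $\pm3$ mod 8.
\item \textbf{Section \ref{sec:classS}:} The $A_{N-1}$ class $\mathcal S$ theory on a closed surface of genus $g\geq2$ has $\kappa_{T,T}=1$ iff $N=2$ mod 4 and $g$ is even.
\end{itemize}
In Section \ref{sec:CP1} we return to a mismatch that was left open in \cite{BI}.

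\section{Computing $Spin_G$ 't Hooft Anomalies in a Coulomb Phase}\label{sec:coulomb}

\subsection{Review of the $\ICP^2$ Anomaly Indicator}

Consider a flux on $\ICP^2$ that is compatible with the $Spin_G(4)$ structure and is reversed by a Weyl transformation. Combining this transformation with complex conjugation gives a mapping torus with $\int w_2w_3=1$. A Weyl fermion that sees the flux $f\in\IZ+\frac12$ has $\frac12(f^2-\frac14)$ zero modes. The anomaly on the mapping torus is $(-1)^{\fI/2}$, where \cite{WWW,BI}
\begin{equation}\label{index}
\fI=\frac12\sum_{\rm fermions}\Big(f^2-\frac14\Big)~.
\end{equation}

For $G=SU(2)$, the anomaly theory is a combination of the mod 2 index of a doublet, which is the Witten anomaly, and $w_2w_3$ \cite{WWW}. In the minimal flux a doublet has $f=\pm\frac12$ and no zero modes. So doublets do not contribute to $\kappa_{T,T}$.

\subsection{The Spin-Charge Relation as a Quadratic Refinement}

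Suppose that the theory, perhaps after a symmetry-preserving deformation, has a vacuum with $G$ unbroken whose low-energy description consists of $r$ photons and neutral free fields. Let $L\cong\IZ^{2r}$ be the lattice of electric and magnetic charges of the dynamical particles, with nondegenerate Dirac pairing $\langle\ ,\ \rangle$. The charges of genuine lines form a unimodular lattice $\Lambda$ with $L\subset\Lambda\subset L^*$. The one-form symmetry that is not broken by the particles is \cite{DZGE}
\begin{equation}
\Gamma_g^{(1)}=L^*/\Lambda=\bigoplus_\mu\IZ_{N_\mu}~.
\end{equation}
We choose generators $x_\mu\in L^*$ and put $\lambda_\mu=N_\mu x_\mu\in\Lambda$.

Let $\zeta\in G$ be the central element in the $Spin_G(4)$ structure. The operator $(-1)^F\zeta$ is trivial on local operators, so its eigenvalue $(-1)^{q(\gamma)}$ on a state depends only on the charge $\gamma\in L$. The electromagnetic field of two dyons carries angular momentum $\frac12\langle\gamma,\gamma'\rangle$. Hence $q$ is a quadratic refinement of the pairing,
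\begin{equation}\label{refinement}
q(\gamma+\gamma')=q(\gamma)+q(\gamma')+\langle\gamma,\gamma'\rangle \mod 2~.
\end{equation}
For an $\CN=2$ theory with $G=SU(2)_R$ this is the refinement of \cite{GMN}. It equals 1 on the charge of a BPS hypermultiplet and 0 on that of a BPS vector multiplet.

We assume throughout that $q$ extends to a refinement on $\Lambda$, and we fix an extension. One exists iff $q$ vanishes on $L\cap2\Lambda$, which is automatic if $L^*/L$ has odd order. In a basis with $\langle e_i,m_j\rangle=\delta_{ij}$ and $\langle e_i,e_j\rangle=\langle m_i,m_j\rangle=0$, the Arf invariant is
\begin{equation}
\Arf(q)=\sum_{i=1}^r q(e_i)\,q(m_i)\mod 2~.
\end{equation}
It is independent of the basis. We will use the identity
\begin{equation}\label{shift}
\Arf\big(q+\langle\lambda,\cdot\,\rangle\big)=\Arf(q)+q(\lambda)~,\qquad \lambda\in\Lambda~,
\end{equation}
which follows by expanding $\lambda$ in this basis.

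\subsection{The Anomaly Theory}\label{sec:anomalytheory}

With backgrounds $B_\mu\in H^2(X_5;\IZ_{N_\mu})$ on a closed oriented 5-manifold $X_5$, the anomaly is that of the neutral massless fermions plus
\begin{equation}\label{lattice}
\begin{split}
\CA={}&\pi i\,\Arf(q)\int w_2\cup w_3+\pi i\sum_\mu q(\lambda_\mu)\int w_2\cup\beta B_\mu\\
&+2\pi i\sum_{\mu<\nu}\frac{\langle\lambda_\mu,\lambda_\nu\rangle}{N_\mu}\int B_\mu\cup\beta B_\nu~.
\end{split}
\end{equation}
Here $\beta B_\mu=\delta\tilde B_\mu/N_\mu$ for an integer lift $\tilde B_\mu$. It is an $N_\mu$-torsion class, so only even $N_\mu$ contribute to the second term. The last term is the mixed one-form anomaly of \cite{DZGE}.

To derive \eqref{lattice}, define for $b,b'\in H^2(X_5;\IR/\IZ)$ the linking pairing
\begin{equation}
\lk(b,b')=\int b\cup\delta b'\ \in\IR/\IZ~,
\end{equation}
computed with real cochain lifts. Integrating $\delta(b\cup b')$ shows that it is antisymmetric. With $b_0=\frac12w_2$, it obeys Wall's identity \cite{Wall}
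\begin{equation}\label{wall}
\lk(b,b)=\lk(b_0,b)~.
\end{equation}
Indeed, put $y=\delta b$. The coboundaries of $b\cup b$ and $b\cup_1y$ give $2\int b\cup y=\pm\int y\cup_1y$. The right side is $\int Sq^2y=\int w_2\cup y$ mod 2 by the Wu formula.

Let $b(\lambda)$ be the flat two-form background seen by the line of charge $\lambda$. It is linear in $\lambda$. Each photon has the electric-magnetic anomaly of \cite{GKSW}, so
\begin{equation}\label{maxwell}
\CA=2\pi i\sum_i\lk\big(b(e_i),b(m_i)\big)~.
\end{equation}
At $b=0$ the lines $e_i$ and $m_i$ are bosons. This corresponds to the refinement $q_0\big(\sum_i p_ie_i+p'_im_i\big)=\sum_ip_ip_i'$. The difference $q-q_0$ is linear, so it equals $\langle\lambda_0,\cdot\,\rangle$ mod 2 for some $\lambda_0\in\Lambda$. The statistics of a line are reversed by adding $\frac12w_2$ to its background \cite{BCD,ARS}. Therefore
\begin{equation}
b(\lambda)=\langle\lambda_0,\lambda\rangle\,b_0+\sum_{\mu\geq1}\langle\lambda_\mu,\lambda\rangle\,b_\mu~,\qquad b_\mu=B_\mu/N_\mu~.
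\end{equation}
Substituting into \eqref{maxwell} and using antisymmetry gives
\begin{equation}
\frac{\CA}{2\pi i}=\sum_{\mu\geq0}q_0(\lambda_\mu)\,\lk(b_\mu,b_\mu)+\sum_{0\leq\mu<\nu}\langle\lambda_\mu,\lambda_\nu\rangle\,\lk(b_\mu,b_\nu)~.
\end{equation}
By \eqref{wall}, the coefficient of $\lk(b_0,b_\mu)$ for $\mu\geq1$ is $q_0(\lambda_\mu)+\langle\lambda_0,\lambda_\mu\rangle=q(\lambda_\mu)$. The coefficient of $\lk(b_0,b_0)=\frac12\int w_2w_3$ is $q_0(\lambda_0)=\Arf(q)$. This is \eqref{lattice}.

Now take an $\CN=2$ theory with $G=SU(2)_d$, and suppose that only vector multiplets are massless at a generic point of the Coulomb branch. The neutral fermions are $r$ doublets, which give a Witten anomaly $r$ mod 2. Anomaly matching then gives
\begin{equation}\label{kappas}
\kappa_{T,T}=\Arf(q)~,\qquad \kappa_{\Gamma_g,T}=q(\lambda_\mu)\quad\text{for the factor }\IZ_{N_\mu}\text{ with }N_\mu\text{ even}~.
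\end{equation}
These can be read off from any BPS quiver. Its nodes are hypermultiplets, and their charges generate $L$, so \eqref{refinement} determines $q$ on $L$.

\subsection{Determining $\kappa_{T,T}$ from a Monodromy}\label{sec:monodromy}

Let $M$ be the monodromy around a loop of Coulomb vacua along which $G$ is unbroken. If $\det(1-M)$ is odd, then
\begin{equation}\label{levine}
\kappa_{T,T}=\begin{cases}0&\det(1-M^2)=\pm1 \mod 8\\ 1&\det(1-M^2)=\pm3\mod 8~.\end{cases}
\end{equation}

The argument is Levine's \cite{Levine}. The class of a line in $L^*/L$ is a UV label, so $(1-M)L^*\subset L$. Hence $L^*/L$ has odd order, and $M$ preserves both $\Lambda$ and $q$. Work over the fractions with odd denominator, where $1-M$ is invertible, and set
\begin{equation}
S(x,y)=\big\langle x,(1+M)(1-M)^{-1}y\big\rangle~.
\end{equation}
This form is symmetric because $M$ is symplectic, and it is congruent to $\langle x,y\rangle$ mod 2. For $x=(1-M)y$, invariance of $q$ gives
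\begin{equation}
q(x)=q(y)+q(My)+\langle y,My\rangle=\langle y,My\rangle=\tfrac12S(x,x)\mod2~.
\end{equation}
Thus $S$ is even and has odd determinant. We can successively split off planes on which it has the form $\left(\begin{smallmatrix}2\alpha&\sigma\\ \sigma&2\alpha'\end{smallmatrix}\right)$ with $\sigma$ odd. Such a plane contributes $\alpha\alpha'$ to $\Arf(q)$, and a factor $4\alpha\alpha'-1$ mod 8 to $\det S$. Finally, $\det S=\det(1+M)/\det(1-M)$ differs from $\det(1-M^2)$ by an odd square. This proves \eqref{levine}.

In an SCFT the Coulomb branch dimensions often determine such a determinant. Suppose that the axis on which only $u_i$ is nonzero consists of regular vacua, apart from the origin. The loop $u_i\to e^{2\pi i}u_i$ is a $U(1)_r$ rotation through the angle $2\pi/\Delta_i$. The $u_j$ derivatives of the central charges have dimension $1-\Delta_j$. Together with their conjugates, they give a basis of eigenvectors of $M$ with eigenvalues $e^{\pm2\pi i(\Delta_j-1)/\Delta_i}$ \cite{CC}. So
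\begin{equation}\label{sines}
\det(1-M^2)=\prod_{j=1}^r4\sin^2\frac{2\pi(\Delta_j-1)}{\Delta_i}~,
\end{equation}
and \eqref{levine} applies whenever this integer is odd.

\section{The Anomaly Indicator of an $\CN=2$ SCFT}\label{sec:scft}

\subsection{Assumptions}\label{sec:assumptions}

We consider an SCFT with a $Spin_{SU(2)_d}(4)$ structure, and a refinement $q$ on $\Lambda$ as above. We normalize $k$ so that a half-hypermultiplet doublet has $k=1$. Let $t$ denote the relevant couplings and the masses in a Cartan subalgebra of the flavor symmetry containing $I^3_F$. Marginal couplings are held fixed. We assume the following.
\begin{enumerate}
\item[(i)] The Coulomb branch is $\IC^r$, with coordinates $u_j$ of rational dimensions $\Delta_j$. At $t=0$ and generic $u$, only the $r$ vector multiplets are massless.
\item[(ii)] The singular locus in $(u,t)$ space is the zero set of a quasi-homogeneous polynomial $\CD(u,t)$. At a generic point of each component, the theory is IR free, with some number $h$ of mutually local hypermultiplets whose masses vanish to first order. The polynomial $\CD$ vanishes there to order $h$.
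\end{enumerate}
The twisted effective action contains a factor $\mathsf A^\chi\mathsf B^\sigma$, with $\chi$ and $\sigma$ the Euler number and signature of spacetime. Here $\mathsf A=\det(\partial u/\partial\phi)^{1/2}$ and $\mathsf B=\CD^{1/8}$, where $\phi_i$ are special coordinates. Shapere and Tachikawa \cite{ST} showed that
\begin{equation}
a=\frac{[\mathsf A]}{2}+\frac{[\mathsf B]}{3}+\frac{5r}{24}~,\qquad c=\frac{2[\mathsf B]}{3}+\frac r6~,
\end{equation}
where $[\ \cdot\ ]$ denotes the scaling dimension. We need only the combination
\begin{equation}\label{nh}
\frac{n_h}{8}=[\mathsf B]-[\mathsf A]=\frac{[\CD]}{8}-\frac12\sum_j(\Delta_j-1)~.
\end{equation}

We treat the mass for the integer charge $\ell=2I_F^3$ as one more special coordinate $\phi_0$. With $I,J=0,\dots,r$, the prepotential defines $\tau_{IJ}=\partial_I\partial_J\CF$. Since $k$ is the beta function coefficient of the background $SU(2)_F$ coupling \cite{AS,ST}, a scaling by $\xi$ acts as
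\begin{equation}\label{beta}
\tau_{00}\ \to\ \tau_{00}+\frac{k}{2\pi i}\log\xi~.
\end{equation}
If $SU(2)_F$ is trivial, all quantities with an index 0 should be dropped in what follows.

Adjoin to $\Lambda$ a symplectic pair $e_0,m_0$, so that a state with charges $(\gamma,\ell)$ corresponds to $\gamma+\ell e_0$. Extend $q$ by setting $q(e_0)=1$ and $q(m_0)=0$. Then $q(\gamma+\ell e_0)=q(\gamma)+\ell$ is the value of $2J+2I_R$ mod 2, where $J$ is the spin. It follows that every hypermultiplet has
\begin{equation}\label{hyper}
q(\gamma+\ell e_0)=1~.
\end{equation}
The monodromy around a massless hypermultiplet is the transvection along its charge. It fixes $e_0$, and by \eqref{refinement} and \eqref{hyper} it preserves $q$. The fundamental group of the complement of $\CD=0$ is generated by loops around generic points of its components. So all monodromies fix $e_0$ and preserve $q$.

\subsection{A Single-Valued Function on the Coulomb Branch}\label{sec:single}

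Introduce auxiliary variables $s_j\in\IC$ and put $z_I=\sum_js_j\,\partial u_j/\partial\phi_I$. In any duality frame with $e_0$ fixed, define
\begin{equation}\label{Theta}
\Theta(z|\tau)=\sum_n\exp\Big(\pi i\,n_I\tau_{IJ}n_J+2\pi i\,n_Iz_I+\pi i\sum_{i=1}^rn_i\,q(m_i)\Big)~,
\end{equation}
where $n_0=\frac12$ and $n_i\in\IZ+\frac12q(e_i)$. This is a sum over the photon fluxes on $\ICP^1\subset\ICP^2$ that the spin-charge relation allows, with minimal $SU(2)_F$ flux. With $y_{ij}=\mathrm{Im}\,\tau_{ij}$ for $i,j\geq1$, let
\begin{equation}\label{U}
U(u,t;s)=\frac{\mathsf A}{\mathsf B}\,\exp\Big(\frac\pi2\,z_i\,y^{-1}_{ij}z_j\Big)\,\Theta(z|\tau)~.
\end{equation}
At each regular point this is an entire function of $s$, and it is not identically zero. We claim that it is single-valued in $(u,t)$.

\paragraph{Changes of frame.} We first show that a change of frame multiplies $U$ by a constant phase. Write $\theta[q]$ for the Riemann theta function with characteristics $q(e_I),q(m_I)$. Under an integral symplectic transformation with lower blocks $C,D$, the classical transformation law \cite{Igusa} is
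\begin{equation}\label{thetalaw}
\theta[q'](z'|\tau')=\epsilon\,\det(C\tau+D)^{1/2}\,e^{\pi i\,z^T(C\tau+D)^{-1}Cz}\,\theta[q](z|\tau)~.
\end{equation}
Here $z'=(C\tau+D)^{-T}z$, the characteristics $q'$ are the values of $q$ on the new basis, and $\epsilon$ is a root of unity independent of $z$ and $\tau$.

Apply this in rank $r+1$, taking $\mathrm{Im}\,\tau_{00}$ large for convergence. Up to a constant phase, $\Theta$ is the term proportional to $e^{\pi iz_0}$. A transformation that fixes $e_0$ has $C_{0I}=C_{I0}=0$ and $D_{0I}=\delta_{0I}$. The prefactors in \eqref{thetalaw} then involve only the $r\times r$ blocks, and $z_0'-z_0$ is independent of $z_0$. So $\Theta$ obeys \eqref{thetalaw} by itself. It depends on $\tau_{00}$ only through $e^{\pi i\tau_{00}/4}$, so the restriction on $\mathrm{Im}\,\tau_{00}$ can be dropped.

Since $\partial\phi'/\partial\phi=C\tau+D$, our $z_I$ transform as required, and the change in $\mathsf A$ cancels the determinant. The exponential is cancelled by the Gaussian in \eqref{U}, because
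\begin{equation}
z'^Ty'^{-1}z'=z^Ty^{-1}z-2i\,z^T(C\tau+D)^{-1}Cz~.
\end{equation}
Only a constant phase remains. Every monodromy is a change of frame that preserves $q$. Continuation around a loop therefore multiplies $U$ by a phase, and these phases form a character of the fundamental group.

\paragraph{Loops around the singular locus.} It is enough to evaluate this character near a generic point of a component of $\CD=0$. Choose a frame in which the $h$ light hypermultiplets are electric, with charges $\gamma^{(\alpha)}_Ie_I$ and masses $Z_\alpha$. In this frame the $\phi_i$ are good local coordinates, so $\mathsf A$ and $z$ are single-valued. The couplings are
\begin{equation}
\tau_{IJ}=\frac1{2\pi i}\sum_{\alpha=1}^h\gamma^{(\alpha)}_I\gamma^{(\alpha)}_J\log Z_\alpha+\text{regular}~.
\end{equation}
Around the loop $y$ is unchanged, and each term of \eqref{Theta} is multiplied by $\prod_\alpha\exp\big(\pi i(\gamma^{(\alpha)}\cdot n)^2\big)$.

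The refinement is linear on electric charges, so \eqref{hyper} gives $\gamma^{(\alpha)}\cdot n\in\IZ+\frac12$. The square of a half-odd integer lies in $2\IZ+\frac14$. Hence
\begin{equation}
\Theta\to e^{2\pi ih/8}\,\Theta~,\qquad \mathsf B\to e^{2\pi ih/8}\,\mathsf B~.
\end{equation}
The two phases cancel in \eqref{U}, which proves the claim.

\subsection{The $U(1)_r$ Rotation}

We now set $t=0$ and take a regular point $u$, which exists by (i). The group $SU(2)_F$ is unbroken there, and its Weyl reflection makes $\CF$ and $u_j$ even in $\phi_0$. So $\tau_{0i}=z_0=0$, and
\begin{equation}
\Theta=e^{\pi i\tau_{00}/4}\,\theta[q](z|\tau)~,
\end{equation}
where $\theta[q]$ is now the rank $r$ theta function for the refinement $q$ on $\Lambda$. Its parity is the Arf invariant:
\begin{equation}\label{parity}
\theta[q](-z|\tau)=(-1)^{\Arf(q)}\,\theta[q](z|\tau)~.
\end{equation}
By \eqref{kappas}, $U$ therefore contains a nonzero homogeneous term in $s$ of some degree $d=\kappa_{T,T}$ mod 2.

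Write $\sum_j\IZ\Delta_j=\delta\IZ$ with $\delta>0$, and let $\vartheta=2\pi/\delta$. The path $u_j\to e^{i\varphi\Delta_j}u_j$, with $0\leq\varphi\leq\vartheta$, is a closed loop of regular vacua. Along it $\phi_i\to e^{i\varphi}\phi_i$ and $\tau_{ij}$ is constant. At its end,
\begin{equation}
z_i\to e^{-i\vartheta}z_i~,\qquad \frac{\mathsf A}{\mathsf B}\to e^{-i\vartheta n_h/8}\,\frac{\mathsf A}{\mathsf B}~,\qquad e^{\pi i\tau_{00}/4}\to e^{i\vartheta k/8}\,e^{\pi i\tau_{00}/4}~,
\end{equation}
by \eqref{nh} and \eqref{beta}. Single-valuedness requires
\begin{equation}
U(u,0;s)=e^{i\vartheta(k-n_h)/8}\,U(u,0;e^{-i\vartheta}s)~.
\end{equation}
The term of degree $d$ gives
\begin{equation}
\frac{k-n_h}{8}-d\ \in\ \delta\,\IZ~,
\end{equation}
and \eqref{main} follows.

If the spectrum is even, every element of $2\IZ+\delta\IZ$ has an even numerator and an odd denominator. This gives the first equation in \eqref{maineven}. For any spectrum, \eqref{main} is also a constraint on the central charges. For instance, if all $\Delta_j$ are integers then $k-n_h\in8\IZ$.

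\subsection{Mixed Anomalies with One-Form and Flavor Symmetries}\label{sec:mixed}

Let $N_\mu$ be even. For $\gamma\in L$ we have $\langle\lambda_\mu,\gamma\rangle\in N_\mu\IZ$. So $q'=q+\langle\lambda_\mu,\cdot\,\rangle$ is a second extension to $\Lambda$ of the same refinement on $L$, and the derivation above applies to it as well. If the spectrum is even, both Arf invariants equal $(k-n_h)/8$ mod 2. Then \eqref{shift} gives $q(\lambda_\mu)=0$, which is the second equation in \eqref{maineven}.

Suppose next that $SU(2)_F$ acts on local operators through $SO(3)_F$. There are then two refinements, $q_R$ for $SU(2)_R$ and $q_d$ for $SU(2)_d$, with $q_d-q_R=\langle\lambda_F,\cdot\,\rangle$ for some $\lambda_F\in\Lambda$. The class $w_2(F)$ of an $SO(3)_F$ bundle enters Section \ref{sec:anomalytheory} like a $\IZ_2$ background with vector $\lambda_F$. By \eqref{shift}, its anomaly coefficient is $\Arf(q_d)-\Arf(q_R)$. For an even spectrum, the theory with $Spin_{SU(2)_R}(4)$ structure thus has
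\begin{equation}\label{flavor}
\CA\supset\pi i\int\Big(\frac{n_h}{8}\,w_2+\frac k8\,w_2(F)\Big)\cup w_3~,
\end{equation}
where both coefficients are fractions with odd denominator, reduced mod 2.

\subsection{Reduction to Fermion Zero Modes}

We can compare with \eqref{BIformula} in a conformal gauge theory. Turn on the minimal $SU(2)_d$ flux, and any gauge flux $x$ that is allowed in \eqref{index}. The gauginos have
\begin{equation}
\fI_\lambda=\sum_{{\rm roots}\ \alpha}\alpha(x)^2
\end{equation}
zero modes, which is an even integer. The $2n_h$ fermions of the hypermultiplets have $\mathrm{Tr}\,(I^3_F)^2=k/2$. The vanishing of the beta function gives $\mathrm{Tr}\,x^2=2\fI_\lambda$ for them, so they have $\fI_\psi=\fI_\lambda+(k-n_h)/4$ zero modes.

The two kinds of fermion have opposite $U(1)_r$ charges. The charge violation is thus $\fI_\psi-\fI_\lambda=(k-n_h)/4$, while the indicator is
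\begin{equation}
\tfrac12(\fI_\lambda+\fI_\psi)=\fI_\lambda+\frac{k-n_h}{8}=\frac{k-n_h}{8}\mod 2~.
\end{equation}
This is independent of $x$, in agreement with both parts of \eqref{maineven}. For a free half-hypermultiplet in the $\mathbf 4$ of $SU(2)_F$, with $k=10$ and $n_h=2$, it gives the anomaly of \cite{WWW}.

\section{Determining the $w_2w_3$ Anomalies of Specific Theories}\label{sec:examples}

Unless stated otherwise, $G=SU(2)_R$ and $k=0$. In the non-Lagrangian examples we take the spin-charge relation from the BPS spectrum: there is a refinement on $L$ that equals 1 on all the hypermultiplets.

\subsection{$G_{\rm gauge}$ with Two Weyl Fermions in the Adjoint Representation}\label{sec:adj}

The anomalies of this theory are those of pure $\CN=2$ Yang-Mills \cite{CD}. For simply connected $G_{\rm gauge}$, $\Lambda$ is the sum of the weight and coroot lattices. We have $q=0$ on the weights, so $\kappa_{T,T}=0$. The fundamental monopoles are mutually local hypermultiplets whose charges are the simple coroots. On the coroot lattice, $q$ is therefore given by the Weyl vector $\rho$. If the coweight $x$ generates a $\IZ_N$ factor of the center, with $N$ even, then
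\begin{equation}\label{weyl}
\kappa_{\Gamma_g,T}=\rho(Nx)\mod2~.
\end{equation}
The values are as follows.
\begin{center}
\begin{tabular}{c|cccccc}
$G_{\rm gauge}$&$SU(N)$&$Spin(2n+1)$&$Sp(n)$&$Spin(4n+2)$&$Spin(4n)$&$E_7$\\ \hline
$\rho(Nx)$&$\frac12N(N-1)$&$2n-1$&$\frac12n(n+1)$&$2n(2n+1)$&$n(2n-1)$&$27$
\end{tabular}
\end{center}
For $Spin(4n)$ the entry refers to either half-spin coweight. These values agree with \cite{BI}, except that no anomaly is listed there for $Spin(4n)$. That is correct for the $\IZ_2$ whose quotient is $SO(4n)$, but the two half-spin subgroups are anomalous for odd $n$. The indicator \eqref{index} confirms this, since $x=(\frac12,\dots,\frac12)$ gives $\fI=2n(2n-1)$.

\subsection{Rank-One Theories}\label{sec:rankone}

Consider the seven SCFTs whose generic deformation has only $I_1$ singularities \cite{APSW,MN67}. Their number is $12(\Delta-1)/\Delta$, so $[\CD]=12(\Delta-1)$ and $n_h=8(\Delta-1)$.
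\begin{center}
\begin{tabular}{c|ccccccc}
&$H_0$&$H_1$&$H_2$&$D_4$&$E_6$&$E_7$&$E_8$\\ \hline
$\Delta$&$6/5$&$4/3$&$3/2$&$2$&$3$&$4$&$6$\\
$n_h/8$&$1/5$&$1/3$&$1/2$&$1$&$2$&$3$&$5$\\
$\det(1-M^2)$&$3$&$4$&$3$&$0$&$3$&$4$&$3$
\end{tabular}
\end{center}
The five theories with even spectrum have $\kappa_{T,T}=1$ by \eqref{maineven}. So do $H_2$ and $E_6$, by \eqref{levine} and \eqref{sines}. For the first four theories this agrees with the result of \cite{BCD} for $SU(2)$ QCD, from which they arise.

The $E_6$ theory has $\kappa_{T,T}=1$ although $n_h/8$ is even. This is allowed by \eqref{main}, since $\Delta=3$. It shows that the evenness assumption in \eqref{maineven} cannot be dropped.

\subsection{$(A_1,A_{2n})$ and $(A_1,D_{2n+1})$ Theories}\label{sec:AD}

Both families have even spectrum. Their data are \cite{ST,XZ}
\begin{equation}
\begin{aligned}
(A_1,A_{2n}):&\quad \Delta_j=\frac{2(n+1+j)}{2n+3}~,& n_h&=\frac{4n(n+1)}{2n+3}~,\\
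(A_1,D_{2n+1}):&\quad \Delta_j=\frac{2(n+j)}{2n+1}~,& n_h&=\frac{4n(n+1)}{2n+1}~,\qquad k=\frac{8n}{2n+1}~,
\end{aligned}
\end{equation}
with $j=1,\dots,n$. Here $k$ refers to the $SO(3)$ flavor symmetry of the second family. From \eqref{flavor},
\begin{equation}\label{ADanom}
\CA\supset\pi i\int\Big(\frac{n(n+1)}2\,w_2+n\,w_2(F)\Big)\cup w_3~,
\end{equation}
where the second term is absent for $(A_1,A_{2n})$.

We can check this independently with the BPS quivers \cite{CNV}. For both families $L$ is generated by $\gamma_1,\dots,\gamma_{2n}$, with $\langle\gamma_i,\gamma_{i+1}\rangle=1$ and no other nonzero pairings. The charges $e_i=\gamma_1+\gamma_3+\dots+\gamma_{2i-1}$ and $m_i=\gamma_{2i}$ form a symplectic basis with $q_R(e_i)=i$ and $q_R(m_i)=1$. Hence $\Arf(q_R)=\frac12n(n+1)$. In $(A_1,D_{2n+1})$, the hypermultiplets of charge $\gamma_{2n}$ form a flavor doublet and the other nodes are singlets. So $q_d(m_n)=0$, and the Arf invariant changes by $n$. This reproduces \eqref{ADanom}.

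For example, $(A_1,A_4)$ has no $SU(2)_R$ Witten anomaly, since $r=2$, but it has $\kappa_{T,T}=1$. No deformation that preserves $SU(2)_R$ can make it trivially gapped, even if supersymmetry is broken.

As a test of $\kappa_{\Gamma_g,T}=0$, gauge the diagonal $SU(2)$ flavor symmetry of three $(A_1,D_3)$ theories. The result is conformal, with even spectrum, $n_h=8$ and a $\IZ_2$ one-form symmetry. The background is $w_2(F)=B$. The gauginos contribute $B\cup w_3$ by \eqref{weyl}, and each matter sector contributes $(w_2+B)\cup w_3$ by \eqref{ADanom}. The total is $w_2\cup w_3$, as \eqref{maineven} requires.

\subsection{$(A_{p-1},A_{p'-1})$ Theories with Coprime $p,p'$}\label{sec:coprime}

The spectrum of these theories is usually not even. The curve $x^p+y^{p'}=u$ is smooth for $u\neq0$, and its monodromy has the characteristic polynomial
\begin{equation}
P(v)=\frac{(v^{pp'}-1)(v-1)}{(v^p-1)(v^{p'}-1)}~.
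\end{equation}
We have $P(1)=1$. If $p$ and $p'$ are both odd then $P(-1)=1$, and if $p$ is even then $P(-1)=p'$. Since $\det(1-M^2)=P(1)P(-1)$, formula \eqref{levine} gives
\begin{equation}
\kappa_{T,T}=1\quad\Longleftrightarrow\quad\text{one of $p,p'$ is even and the other is $\pm3$ mod 8}~.
\end{equation}
This is the Arf invariant of the $(p,p')$ torus knot. For $p=2$ and $p'=2n+1$ it is a third derivation of the $(A_1,A_{2n})$ anomaly.

\subsection{Class $\mathcal S$ Theories on Closed Surfaces}\label{sec:classS}

Consider the $A_{N-1}$ theory on a surface of genus $g\geq2$ without punctures \cite{Gaiotto}. We take a global form with $\Gamma_g^{(1)}=\IZ_N^g$. For $N=2$ all $\Delta_j=2$ and $n_h=8(g-1)$. So \eqref{maineven} gives $\kappa_{T,T}=g-1$ and $\kappa_{\Gamma_g,T}=0$.

For $N>2$ there are generators of odd dimension, and we use \eqref{kappas}. The lattice $L$ is the Prym lattice of the spectral curve, with $L^*/L=\IZ_N^{2g}$, and the vanishing cycles are the charges of hypermultiplets. Baraglia \cite{Baraglia} proved that these cycles span $L$, and that there is a refinement equal to 1 on all of them. This must be our $q$. He also proved that it descends to the quotient of $L/2L$ by its radical. Its Arf invariant there is 0 for odd $N$, and $(g-1)N/2$ for even $N$.

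For odd $N$ we have $L/2L=\Lambda/2\Lambda$. For even $N$, the $\lambda_\mu=Nx_\mu$ lie in $L$ and reduce to elements of the radical, so $q(\lambda_\mu)=0$. They span the orthogonal complement of the image of $L$ in $\Lambda/2\Lambda$. Any extension of $q$ to $\Lambda$ therefore has the Arf invariant that Baraglia computed. For all $N\geq2$ we conclude that
\begin{equation}
\kappa_{T,T}=\begin{cases}g-1\mod 2&N=2\mod4\\0&\text{otherwise}~,\end{cases}\qquad\quad\kappa_{\Gamma_g,T}=0~.
\end{equation}

\section{Symmetry Matching in the $\ICP^1$ Sigma Model}\label{sec:CP1}

Two-flavor $SU(N)$ adjoint QCD is expected to flow to copies of a $\ICP^1$ sigma model. Let $n^*\omega$ be the pullback of the K\"ahler class. The one-form background couples as
\begin{equation}\label{coupling}
\exp\Big(\frac{2\pi i\,p}{N}\int B\cup n^*\omega\Big)~,
\end{equation}
where $p$ is the $\IZ_N$ charge of the Skyrmion string. With a $Spin_{SU(2)_R}(4)$ structure, $2n^*\omega=w_2$ mod 2. For even $N$ the coupling then has the anomaly $\kappa_{\Gamma_g,T}=p$ mod 2 \cite{CD,BI}. In \cite{BI} it was assumed that $p=1$, which disagrees with the UV anomaly when $N\in4\IZ$. Two possible remedies were suggested: an additional TQFT, or a different embedding of the center symmetry.

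Formula \eqref{weyl} points to the second, and the monopole description of the vacuum in \cite{DDGN} realizes it. In that description, for each $m=1,\dots,N-1$, a doublet monopole of unit charge under a dual photon $U(1)_m$ condenses. The condensates are aligned in $SU(2)_R$, and the 't Hooft line of $U(1)_m$ has $\IZ_N$ charge $m$.

Alignment means that the nowhere-vanishing condensates all span the same line in the doublet bundle. Each dual photon therefore has the flux $n^*\omega$, and their couplings to $B$ add up to \eqref{coupling} with
\begin{equation}
p=\sum_{m=1}^{N-1}m=\frac{N(N-1)}2~.
\end{equation}
This is the same integer $\rho(Nx)$ that appears in \eqref{weyl}. For even $N$ it equals $N/2$ mod $N$. In this vacuum the anomaly matches for every $N$, with no additional TQFT.

\begin{thebibliography}{99}
\bibitem{Thorngren} R.~Thorngren, ``Framed Wilson operators, fermionic strings, and gravitational anomaly in 4d,'' arXiv:1404.4385.
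\bibitem{KMS} S.~M.~Kravec, J.~McGreevy and B.~Swingle, ``All-fermion electrodynamics and fermion number anomaly inflow,'' arXiv:1409.8339.
\bibitem{WWW} J.~Wang, X.-G.~Wen and E.~Witten, ``A new $SU(2)$ anomaly,'' arXiv:1810.00844.
\bibitem{CD} C.~C\'ordova and T.~T.~Dumitrescu, ``Candidate phases for $SU(2)$ adjoint QCD$_4$ with two flavors from $\CN=2$ supersymmetric Yang-Mills theory,'' arXiv:1806.09592.
\bibitem{BI} T.~D.~Brennan and K.~Intriligator, ``Anomalies of 4d $Spin_G$ theories,'' arXiv:2312.04756.
\bibitem{Yuan} X.-B.~Yuan, ``Anomaly cancellation and the existence of gauge-invariant Weyl measures on the lattice,'' arXiv:2612.01398.
\bibitem{MN} G.~W.~Moore and I.~Nidaiev, ``The partition function of Argyres-Douglas theory on a four-manifold,'' arXiv:1711.09257.
\bibitem{MSS} G.~W.~Moore, V.~Saxena and R.~K.~Singh, ``Topological twisting of 4d $\CN=2$ supersymmetric field theories,'' arXiv:2411.14396.
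\bibitem{BCD} T.~D.~Brennan, C.~C\'ordova and T.~T.~Dumitrescu, ``Line defect quantum numbers \& anomalies,'' arXiv:2206.15401.
\bibitem{ARS} J.~P.~Ang, K.~Roumpedakis and S.~Seifnashri, ``Line operators of gauge theories on non-spin manifolds,'' arXiv:1911.00589.
\bibitem{Levine} J.~Levine, ``Polynomial invariants of knots of codimension two,'' Ann.\ Math.\ {\bf 84} (1966) 537.
\bibitem{MW} G.~W.~Moore and E.~Witten, ``Integration over the $u$-plane in Donaldson theory,'' hep-th/9709193.
\bibitem{MM} M.~Mari\~no and G.~W.~Moore, ``The Donaldson-Witten function for gauge groups of rank larger than one,'' hep-th/9802185.
\bibitem{LNS} A.~Losev, N.~Nekrasov and S.~Shatashvili, ``Issues in topological gauge theory,'' hep-th/9711108.
\bibitem{Manschot} J.~Manschot and G.~W.~Moore, ``Topological correlators of $SU(2)$, $\CN=2^*$ SYM on four-manifolds,'' arXiv:2104.06492; J.~Aspman, E.~Furrer and J.~Manschot, ``Topological twists of massive SQCD, Part I,'' arXiv:2206.08943.
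\bibitem{ALLM} P.~Argyres, M.~Lotito, Y.~L\"u and M.~Martone, ``Geometric constraints on the space of $\CN=2$ SCFTs III,'' arXiv:1609.04404.
\bibitem{HM} W.~Harding and N.~Mekareeya, ``Generalised global symmetries in 5d $\CN=1$ theories from the blow-up equations,'' arXiv:2607.06663.
\bibitem{DZGE} M.~Del Zotto and I.~Garc\'ia Etxebarria, ``Global structures from the infrared,'' arXiv:2204.06495.
\bibitem{GMN} D.~Gaiotto, G.~W.~Moore and A.~Neitzke, ``Framed BPS states,'' arXiv:1006.0146.
\bibitem{Wall} C.~T.~C.~Wall, ``Killing the middle homotopy groups of odd dimensional manifolds,'' Trans.\ Amer.\ Math.\ Soc.\ {\bf 103} (1962) 421.
\bibitem{GKSW} D.~Gaiotto, A.~Kapustin, N.~Seiberg and B.~Willett, ``Generalized global symmetries,'' arXiv:1412.5148.
\bibitem{CC} M.~Caorsi and S.~Cecotti, ``Geometric classification of 4d $\CN=2$ SCFTs,'' arXiv:1801.04542.
\bibitem{ST} A.~D.~Shapere and Y.~Tachikawa, ``Central charges of $\CN=2$ superconformal field theories in four dimensions,'' arXiv:0804.1957.
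\bibitem{AS} P.~C.~Argyres and N.~Seiberg, ``S-duality in $\CN=2$ supersymmetric gauge theories,'' arXiv:0711.0054.
\bibitem{Igusa} J.~Igusa, \emph{Theta Functions}, Springer (1972).
\bibitem{APSW} P.~C.~Argyres, M.~R.~Plesser, N.~Seiberg and E.~Witten, ``New $\CN=2$ superconformal field theories in four dimensions,'' hep-th/9511154.
\bibitem{MN67} J.~A.~Minahan and D.~Nemeschansky, hep-th/9608047 and hep-th/9610076.
\bibitem{XZ} D.~Xie and P.~Zhao, ``Central charges and RG flow of strongly-coupled $\CN=2$ theory,'' arXiv:1301.0210.
\bibitem{CNV} S.~Cecotti, A.~Neitzke and C.~Vafa, ``R-twisting and 4d/2d correspondences,'' arXiv:1006.3435.
\bibitem{Gaiotto} D.~Gaiotto, ``$\CN=2$ dualities,'' arXiv:0904.2715.
\bibitem{Baraglia} D.~Baraglia, ``Monodromy of the $SL(n)$ and $GL(n)$ Hitchin fibrations,'' arXiv:1612.01583.
\bibitem{DDGN} E.~D'Hoker, T.~T.~Dumitrescu, E.~Gerchkovitz and E.~Nardoni, ``Cascading from $\CN=2$ supersymmetric Yang-Mills theory to confinement and chiral symmetry breaking in adjoint QCD,'' arXiv:2412.20547.
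\end{thebibliography}

\end{document}
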